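\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,cite}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prob}[thm]{Problem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\K}{\mathbb K}
\newcommand{\cA}{\mathcal A}
\newcommand{\cR}{\mathcal R}
\newcommand{\ep}{\varepsilon}

\begin{document}

\begin{center}
{\Large\bf The $q$-supercongruences of Guo and Zeng\\[5pt]
modulo higher powers of a cyclotomic polynomial}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip 5mm \noindent{\small{\bf Abstract.}}
Guo and Zeng found $q$-analogues, modulo $[p]^2$ and with a shift parameter $s$, of supercongruences of Van Hamme and Rodriguez-Villegas. We determine their sums explicitly modulo $\Phi_n(q)^4$, where $\Phi_n(q)$ is a cyclotomic polynomial of any odd index $n>1$, and we allow the summation to run over any number of periods. Modulo $\Phi_n(q)^3$ the answer is a single product. For instance, let
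$$
H_M(q)=\sum_{k=0}^{\frac{M-1}{2}} {2k\brack k}_{q^2}^3 \frac{q^{2k}}{(-q^2;q^2)_k^2 (-q;q)_{2k}^2}.
$$
Then, for $n\equiv 1\pmod 4$ and all odd $M$,
$$
H_{nM}(q)\equiv q^{\frac{3(n^2-1)}{4}}\frac{(q^{2-n};q^4)_{(n-1)/4}^4}{(q^4;q^4)_{(n-1)/2}^2}\,H_M(q^{n^2})\pmod{\Phi_n(q)^3}.
$$
For the family with a shift, the cube is the best possible modulus of such a factorization. We also describe the error term modulo every power of $\Phi_n(q)$, and we deduce two conjectures of Guo, one of which is a Dwork-type $q$-supercongruence.

\vskip 3mm \noindent {\it Keywords}: $q$-supercongruences, cyclotomic polynomials, basic hypergeometric series, $q$-Watson formula, Dwork-type congruences

\vskip 3mm \noindent {\it Mathematics Subject Classifications}: Primary 11B65, Secondary 11A07, 33D15

\section{Introduction}
In 1997, Van Hamme \cite[(H.2)]{Hamme} showed that every odd prime $p$ satisfies
\begin{align}
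\sum_{k=0}^{\frac{p-1}{2}}\binom{2k}{k}^3\frac{1}{64^k}\equiv
\begin{cases}-\Gamma_p(\frac14)^4,&\text{if $p\equiv1\pmod 4$,}\\
0,&\text{if $p\equiv 3\pmod 4$}\end{cases}\pmod{p^2}, \label{eq:H2}
\end{align}
where $\Gamma_p$ is the $p$-adic gamma function. Long and Ramakrishna \cite{LR} evaluated this sum modulo $p^3$, and Liu \cite{Liu2} reached $p^4$ for $p\equiv3\pmod4$. The summand is the case $\alpha=\frac12$ of $(\alpha)_k(1-\alpha)_k(\frac12)_k/k!^3$. The cases $\alpha=\frac13,\frac14,\frac16$ occur in conjectures of Rodriguez-Villegas \cite{RV}, settled by Mortenson \cite{Mortenson} and Z.-W. Sun \cite{SunZW}. A general $\alpha$ was treated by Z.-H. Sun \cite{SunZH}, and a shift parameter was introduced in \cite{SunZW}.

We write $(x;q)_k=(1-x)(1-xq)\cdots(1-xq^{k-1})$ and $(x;q)_{-k}=1/(xq^{-k};q)_k$ for $k\geqslant0$, so that $1/(q;q)_k=0$ for $k<0$. As usual, $[n]=(1-q^n)/(1-q)$, ${n\brack k}_q$ is the $q$-binomial coefficient, and $\Phi_n(q)$ is the $n$-th cyclotomic polynomial. Put
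\begin{align*}
T_k(\alpha,s;q)=\frac{(q^\alpha;q)_k(q^{1-\alpha};q)_k(q;q^2)_k\,q^k}{(q;q)_{k-s}(q;q)_{k+s}(q^2;q^2)_k},
\qquad S_K(\alpha,s;q)=\sum_{k=0}^{K-1}T_k(\alpha,s;q).
\end{align*}
Values at $q=1$ are understood as limits. For odd $M\geqslant 1$ let
\begin{align*}
H_M(s;q)=\sum_{k=0}^{\frac{M-1}{2}} {2k\brack k}_{q^2}^2{2k\brack k+s}_{q^2} \frac{q^{2k}}{(-q^2;q^2)_k^2 (-q;q)_{2k}^2}
=S_{\frac{M+1}2}(\tfrac12,s;q^2).
\end{align*}
Let $c_k(q)=(q;q^2)_k/(q^2;q^2)_k$. Andrews' $q$-analogue of Watson's formula, in the form given in \cite[Lemma 3.2]{GZ}, says that for integers $K>b\geqslant0$,
\begin{align}
S_K(-b,s;q)=W(b,s;q):=(-1)^sq^{\frac{b-s^2}{2}}c_{\frac{b-s}2}(q)\,c_{\frac{b+s}2}(q), \label{eq:watson}
\end{align}
where $W(b,s;q)$ is read as $0$ unless $|s|\leqslant b$ and $s\equiv b\pmod 2$. The main result of Guo and Zeng is the following $q$-analogue of \eqref{eq:H2}.

\begin{thm}{\rm\cite[Theorem 2.1]{GZ}}\label{thm:GZ}
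If $p$ is an odd prime and $0\leqslant s\leqslant\frac{p-1}2$, then
$$
H_p(s;q)\equiv W(\tfrac{p-1}2,s;q^2)\pmod{[p]^2}.
$$
\end{thm}

They also considered rational $\alpha$ and $s\leqslant\min\{\langle-\alpha\rangle_p,\langle\alpha-1\rangle_p\}$, where $\langle x\rangle_n$ is the least nonnegative residue of $x$ modulo $n$. For one parity of $s$ they proved that the sum vanishes modulo $[p]^2$, and for the other they evaluated it modulo $[p]$; see \cite[Theorem 2.3]{GZ}.

The case $s=0$ of Theorem \ref{thm:GZ} has since been improved. Guo and Zudilin \cite{GuoZu2} extended it to all odd $n$, with modulus $\Phi_n(q)^2$. Guo \cite{Guo3} and Wei \cite{Wei} then proved that, modulo $\Phi_n(q)^3$,
\begin{align}
H_n(0;q)\equiv\begin{cases}
G_n(q):=[n]\dfrac{(q^3;q^4)_{(n-1)/2}}{(q^5;q^4)_{(n-1)/2}},&\text{if $n\equiv3\pmod4$,}\\[12pt]
\displaystyle W(\tfrac{n-1}2,0;q^2)\Bigg(1+2[n]^2\sum_{i=1}^{(n-1)/4}\frac{q^{4i-2}}{[4i-2]^2}\Bigg),&\text{if $n\equiv1\pmod4$.}
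\end{cases}\label{eq:cube}
\end{align}
Wang \cite{Wang} gave another form of the second case. We know of no result for these $q$-sums modulo a higher power. For a different sum with a shift parameter, congruences modulo $\Phi_n(q)^3$ were recently obtained by Li and Tan \cite{LT}. Our first goal is to evaluate the sums of Guo and Zeng modulo $\Phi_n(q)^4$, for all nonintegral $\alpha$ and for the full range of shifts above.

Much less is known about longer sums. Liu \cite{Liu1} extended \eqref{eq:H2} to sums of length $Mp$, and Swisher \cite[(H.3)]{Swisher} conjectured a Dwork-type version of it. Fix $d\in\{1,2\}$, and let
$$
h_M(q)=\sum_{k=0}^{(M-1)/d}T_k(\tfrac12,0;q^2),
$$
with $M$ odd if $d=2$. For $d=1$ and $n\equiv3\pmod4$, Guo \cite{Guo2} proved that $\Phi_n(q)^2$ divides $h_{nM}(q)$. For $n\equiv1\pmod4$, $n>1$, he conjectured that
\begin{align}
h_{nM}(q)&\equiv G_n(q)\,h_M(1)\pmod{\Phi_n(q)^2}&&(d=1,\ M\geqslant1),\label{eq:conjA}\\
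h_{n^r}(q)&\equiv\frac{G_{n^r}(q)}{G_{n^{r-1}}(q^n)}\,h_{n^{r-1}}(q^n)\quad\Big({\rm mod}\ \prod_{j=1}^r\Phi_{n^j}(q)^2\Big)&&(d=1,2,\ r\geqslant1);\label{eq:conjB}
\end{align}
see Conjecture 6.1 and the remark after Theorem 1.1 in \cite{GuoD}. That paper proves \eqref{eq:conjA} modulo $\Phi_n(q)$ and \eqref{eq:conjB} modulo $\Phi_{n^r}(q)\prod_{j=1}^r\Phi_{n^j}(q)$. Our second goal is to treat sums over any number of periods, modulo any power of $\Phi_n(q)$. Both conjectures will follow.

\section{The main results}
We begin with the sum of Theorem \ref{thm:GZ}.

\begin{thm}\label{thm:H}
Let $n>1$ and $M\geqslant1$ be odd, and let $0\leqslant s\leqslant\frac{n-1}2$. If $s\equiv\frac{n-1}2\pmod2$, then
\begin{align}
H_{nM}(s;q)\equiv q^{\frac{3(n^2-1)}4-2s^2}\,
\frac{(q^{2-n};q^4)^2_{\frac{n-2s-1}4}(q^{2-n};q^4)^2_{\frac{n+2s-1}4}}{(q^4;q^4)^2_{\frac{n-1}2}}\,H_M(0;q^{n^2})
\pmod{\Phi_n(q)^3}.\label{eq:Heven}
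\end{align}
Otherwise,
\begin{align}
H_{nM}(s;q)\equiv-\frac14\,W(\tfrac{3n-1}2,s;q^2)\sum_{k=0}^{\frac{M-1}2}\binom{2k}k^3\frac{4k+1}{64^k}\pmod{\Phi_n(q)^3}.\label{eq:Hodd}
\end{align}
For every $n$ the exponent $3$ is best possible in the following sense. If $s=\frac{n-1}2$, then no rational function $\omega(q)$ satisfies $H_{nM}(s;q)\equiv\omega(q)H_M(0;q^{n^2})\pmod{\Phi_n(q)^4}$ for both $M=1$ and $M=3$.
\end{thm}

For $M=1$ this refines Theorem \ref{thm:GZ}. For $M=1$ and $s=0$ it replaces the second line of \eqref{eq:cube} by a product.

The next results include the correction term needed for the fourth power. The following notation is fixed for the rest of the paper. Let $n=2\nu+1>1$ and $Q=q^{n^2}$. Let $\alpha$ be a nonintegral rational number whose denominator $m$ is prime to $n$. A congruence involving $\alpha$ is to be read after replacing $q$ by $q^m$ on both sides. For an integer $s\geqslant0$, put
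$$
a=\langle-\alpha\rangle_n,\qquad a'=n-1-a,\qquad \beta=\frac{\alpha+a}n,\qquad s=n\tau+\sigma\quad(\tau,\sigma\in\mathbb Z,\ |\sigma|\leqslant\nu).
$$
We assume that $\rho$ is an integer with
\begin{align}
|\sigma|\leqslant\rho\leqslant\min\{a,a'\}.\label{eq:range}
\end{align}
Such a $\rho$ exists for all shifts considered by Guo and Zeng. If $\alpha=\frac12$, then $a=a'=\nu$ and $\beta=\frac12$, and $\rho=\nu$ is allowed for every $s\geqslant0$. Define
\begin{gather*}
S_N^*(\beta,\tau;q)=\sum_{l=0}^{N-1}(l+\tau^2+\beta-\beta^2)\,T_l(\beta,\tau;q),\qquad B_N=N(N^2-\tau^2)\,T_N(\beta,\tau;1),\\
\Pi(a,\beta)=(-1)^\sigma q^{\frac{a-\sigma^2}2+n(\nu\beta-\sigma\tau)}\,\gamma_{\frac{a-\sigma}2}(q^{-n(\beta+\tau)})\,\gamma_{\frac{a+\sigma}2}(q^{-n(\beta-\tau)}),
\end{gather*}
where
$$
\gamma_i(x)=\frac{(qx;q^2)_i\,(q^2x;q^2)_\nu}{(q^2x;q^2)_i\,(q^2;q^2)_\nu}.
$$
Finally, let
\begin{gather*}
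\phi(x)=\sum_{i=1}^{2n-1}\phi_ix^i=\frac{x\,(q^{1+\sigma}x;q)_{a-\sigma}(q^{1-\sigma}x;q)_{a'+\sigma}(q^2x^2;q^2)_\nu}{(q;q)_a(q;q)_{a'}(q^2;q^2)_\nu},\\
\kappa=\frac16\sum_{\substack{1\leqslant i<2n\\ i\neq n}}\frac{i(i-n)(i-2n)\,q^{-\rho i}\phi_i}{q^i-1},\qquad
\delta=\frac2n\sum_{k=1}^{\nu}\frac{kq^{2k}(1+q^{2k})}{(1-q^{2k})^3}.
\end{gather*}

\begin{thm}\label{thm:four}
Assume \eqref{eq:range}, and let $N\geqslant1$. If $a\equiv\sigma\pmod2$, then modulo $\Phi_n(q)^4$,
\begin{align}
S_{nN-\rho}(\alpha,s;q)&\equiv\Pi(a,\beta)\big(1+(\tau^2+\beta^2-\beta)\,\delta\,(q^n-1)^3\big)S_N(\beta,\tau;Q)\notag\\
&\quad+\kappa\,(q^n-1)^3B_N.\label{eq:even4}
\end{align}
If $a\not\equiv\sigma\pmod2$, then modulo $\Phi_n(q)^4$,
\begin{align}
S_{nN-\rho}(\alpha,s;q)\equiv\frac{\Pi(a+n,\beta+1)}{\tau^2-\beta^2}\,S_N^*(\beta,\tau;Q)+\kappa\,(q^n-1)^3B_N.\label{eq:odd4}
\end{align}
\end{thm}

Taking $\alpha=\frac12$ and $\rho=\nu$, and letting $n$ run over the divisors of an odd number $L$, we see that Theorem \ref{thm:four} determines $H_L(s;q)$ modulo $[L]^4$ for all $s$. For $\tau=0$ and the modulus $\Phi_n(q)^3$, the theorem takes a simpler form.

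\begin{cor}\label{cor:three}
Let $0\leqslant s\leqslant\rho\leqslant\min\{a,a'\}$ and $N\geqslant1$. Then, modulo $\Phi_n(q)^3$,
$$
S_{nN-\rho}(\alpha,s;q)\equiv\begin{cases}
\Pi(a,\beta)\,S_N(\beta,0;q^{n^2}),&\text{if $a\equiv s\pmod2$,}\\[3pt]
-W(a+n,s;q)\,S_N^*(\beta,0;1),&\text{otherwise.}\end{cases}
$$
\end{cor}

For the values $\alpha=\frac12,\frac13,\frac14,\frac16$ of Rodriguez-Villegas we have $\beta\in\{\alpha,1-\alpha\}$, so that $S_N(\beta,0;q)=S_N(\alpha,0;q)$. The terms $T_k(\alpha,s;q)$ with $\nu<k<n-\rho$ are divisible by $\Phi_n(q)^2$. Thus, for $N=1$, our place of truncation agrees with that of \cite{GZ} to the precision considered there.

All of these results come from an expansion which holds to every order. Let $\eta\in\{0,1\}$ satisfy $\eta\equiv a-\sigma\pmod2$. For $y=0,1,2,\ldots$ and $b=\tau+\eta+2y$, put
\begin{align*}
\Sigma_N&=S_N(\beta,\tau;Q),& w(y)&=\frac{W(a+nb,s;q)}{W(b,\tau;Q)},&&\text{if $\eta=0$},\\
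\Sigma_N&=S_N^*(\beta,\tau;1),& w(y)&=\frac{W(a+nb,s;q)}{(\tau^2-b^2)\,W(b-1,\tau;1)},&&\text{if $\eta=1$}.
\end{align*}

\begin{thm}\label{thm:all}
Assume \eqref{eq:range}. For an integer $\mu\geqslant4$, let
$$
\Omega_\mu=\sum_{k=0}^{\mu-1}\binom{-(\beta+\tau+\eta)/2}{k}\sum_{y=0}^k(-1)^{k-y}\binom ky w(y).
$$
There is a polynomial $P_\mu$ of degree at most $\mu-4$, with coefficients in $\mathbb Q[q^{1/m}]$, such that for all $N\geqslant1$,
\begin{align*}
S_{nN-\rho}(\alpha,s;q)\equiv\Omega_\mu\,\Sigma_N+(q^n-1)^3B_N\,P_\mu(N)\pmod{\Phi_n(q)^\mu}.
\end{align*}
\end{thm}

In particular, the $\mu-3$ sums with $\tau<N\leqslant\tau+\mu-3$ determine all the others modulo $\Phi_n(q)^\mu$. Our last result concerns Guo's conjectures.

\begin{thm}\label{thm:dwork}
The congruences \eqref{eq:conjA} and \eqref{eq:conjB} hold for all $n\equiv1\pmod4$ with $n>1$.
\end{thm}

\noindent{\it Remark.} The proofs combine several known ideas. Cutting the sum into blocks of length $n$ underlies Guo's argument modulo $\Phi_n(q)$ in \cite{GuoD}. The base $q^{n^2}$ is familiar from $q$-analogues of Ljunggren's congruence and of the Ap\'ery supercongruences; see Straub \cite{Straub}. Reduction modulo telescoping terms was applied to supercongruences by Hou, Mu and Zeilberger \cite{HMZ}. Specializing a free parameter so that a sum terminates is the principle of creative microscoping, due to Guo and Zudilin \cite{GuoZu1}, and of the local-global theorem of Pan, Tauraso and Wang \cite{PTW}. Here the length of the sum is also free, which makes infinitely many specializations available.

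\section{Proof of Theorem \ref{thm:all}}
Let $\xi$ be a primitive $n$-th root of unity, $\zeta=\xi^m$ and $\K=\mathbb Q(\xi)$. The substitution $q^{1/m}=\xi e^{\ep/(mn)}$ maps $\mathbb Q[q^{1/m}]/(\Phi_n(q^{1/m})^\mu)$ injectively into $\K[[\ep]]/(\ep^\mu)$. It is an isomorphism, because the dimensions over $\mathbb Q$ agree. So we may work with power series in $\ep$, where
$$
q=\zeta e^{\ep/n},\qquad q^{ny}=e^{y\ep},\qquad Q^y=e^{ny\ep},\qquad q^\alpha=q^{-a}e^{\beta\ep}.
$$
We use these formulas to regard $\beta$ as an \emph{indeterminate}, with $a,\sigma,\tau,\rho$ fixed and $\alpha=n\beta-a$. Its rational value is substituted only at the end.

Let $\cA=\K[\beta][[\ep]]$. Let $\cR$ be the ring of series $f(l)=\sum_{j\geqslant0}f_j(l)\ep^j$ in which $f_j\in\K[\beta,l]$ has degree at most $j$ in $l$. The symbol $O(\ep^j)$ always refers to this expansion. Put
$$
z=l\ep,\qquad u=e^z=q^{nl},\qquad v=u^n,\qquad \partial=d/dz.
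$$
Then $\cR=\K[\beta][[z,\ep]]$, which is a subring of $\cR'=\K[\beta]((z))[[\ep]]$. For $f\in\cR'$, let $\widehat f(z)$ be the series obtained by setting $\ep=0$ with $z$ fixed. For $c\in\K[\beta]$, the shift $l\mapsto l+c$ is $z\mapsto z+c\ep$. It preserves both rings, and
\begin{align}
f(l+c)\equiv f(l)+c\ep\,\partial\widehat f\pmod{\ep^2\cR'}.\label{eq:taylor}
\end{align}
The proof requires five lemmas.

\begin{lem}\label{lem:prod}
If $f\in1+\ep\cR$, then there is a unit $F=1+O(\ep)$ of $\cR$ with $F(0)=1$ and $F(l+1)=f(l)F(l)$. If $f$ is even in $\ep$ for fixed $l$, then so is $F$.
\end{lem}
\begin{proof}
We have $\log f=\sum_{j\geqslant1}p_j(l)\ep^j$ with $\deg_l p_j<j$. Hence $\sum_{i=0}^{l-1}p_j(i)$ is a polynomial in $l$ of degree at most $j$. Take $F=\exp\big(\sum_j\ep^j\sum_{i=0}^{l-1}p_j(i)\big)$.
\end{proof}

Let $E$ be the unit which the lemma attaches to
$$
f(l)=\frac{(q^{1+nl};q)_n}{1-Q^{l+1}}=\prod_{i=1}^{n-1}\frac{1-\zeta^iue^{i\ep/n}}{1-\zeta^iue^{\ep}},
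$$
and let $E_j(l)=E(l)(q^{1+nl};q)_j$ for $j\in\mathbb Z$. Each $E_j$ is a unit of $\cR'$ not involving $\beta$. Moreover, $E_j\in\cR$ if $j\geqslant0$, and $1/E_j\in\cR$ if $j<n$. For $c\in\K[\beta]$ and integers $l,j\geqslant0$, the definition gives
\begin{align}
(q^{1+nc};q)_{nl+j}=(Q^{1+c};Q)_l\,\frac{E_j(l+c)}{E(c)}.\label{eq:num}
\end{align}
For all integers $l$ and $|j|<n$, we also have
\begin{align}
\frac1{(q;q)_{nl+j}}=\frac1{(Q;Q)_l}\cdot\frac1{E_j}(l),\label{eq:den}
\end{align}
both sides being zero if $nl+j<0$.

By \eqref{eq:taylor}, $\partial\log\widehat E=\psi(u)$, where
$$
\psi(u)=\sum_{i=1}^{n-1}\Big(1-\frac in\Big)\frac{\zeta^iu}{1-\zeta^iu}.
$$
Shifting the index gives $\psi(\zeta u)=\psi(u)-\frac{\zeta u}{1-\zeta u}+\frac v{1-v}$, and therefore
\begin{align}
\partial\log\widehat E_j=\psi(\zeta^ju)-\frac{jv}{1-v}\qquad(j\in\mathbb Z).\label{eq:logder}
\end{align}
Since $n$ is odd, all of this can be repeated in base $q^2$, that is, with $(\zeta^2,2\ep)$ in place of $(\zeta,\ep)$. We denote the resulting objects by $\widetilde E_j$ and $\widetilde\psi$. The right-hand side of \eqref{eq:logder} then becomes $2\widetilde\psi(\zeta^{2j}u^2)-2jv^2/(1-v^2)$.

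The next lemma is the source of the exponent $3$.

\begin{lem}\label{lem:block}
There is $g\in\cR$ such that, for all $N\geqslant1$,
\begin{align}
S_{nN-\rho}(\alpha,s;q)=\sum_{l=0}^{N-1}T_l(\beta,\tau;Q)\big(W(a,\sigma;\zeta)+\ep g(l)\big).\label{eq:block}
\end{align}
\end{lem}
\begin{proof}
Throughout, $j$ runs over $-\rho\leqslant j<n-\rho$, and $T_k=0$ for $k<0$. We have
$$
1-\alpha=1-n\beta+a,\qquad \alpha=1+n(\beta-1)+a',\qquad \tfrac12=1-\tfrac n2+\nu.
$$
Hence \eqref{eq:num} and \eqref{eq:den} yield $T_{nl+j}(\alpha,s;q)=T_l(\beta,\tau;Q)F_j(l)$ for integers $l\geqslant0$, where
\begin{align}
F_j(l)=\frac{q^ju}{\Lambda v}\cdot\frac{E_{j+a}(l-\beta)}{E_{j+\sigma}(l+\tau)}\cdot\frac{E_{j+a'}(l+\beta-1)}{E_{j-\sigma}(l-\tau)}\cdot\frac{\widetilde E_{j+\nu}(l-\frac12)}{\widetilde E_j(l)}\label{eq:Fj}
\end{align}
and $\Lambda=E_a(-\beta)E_{a'}(\beta-1)\widetilde E_\nu(-\frac12)$ is a unit of $\cA$. By \eqref{eq:range}, the subscripts in the numerators are nonnegative and those in the denominators are less than $n$. Thus $F_j\in\cR$. It remains to show that $\sum_j\widehat F_j$ is the constant $W(a,\sigma;\zeta)$.

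For later use we expand $F_j$ one step further than this requires. Write each quotient in \eqref{eq:Fj}, in the appropriate base, as
$$
\frac{E_{j+j_1}(l+t_1)}{E_{j+j_2}(l+t_2)}=(q^{1+j_2+nt_2}\cdot q^ju;q)_{j_1-j_2}\,\frac{E_{j+j_1}(l+t_1)}{E_{j+j_1}(l+t_2)},
$$
and apply \eqref{eq:taylor} and \eqref{eq:logder} to the last factor. The differences $t_1-t_2$ add up to $-1$ for the first two quotients, and the third difference is $-\frac12$. We obtain
\begin{align}
F_j\equiv\frac{\varphi(q^ju)}{v}\left(1+\ep\chi(\zeta^ju)+j\ep\Big(\frac v{1-v}+\frac{v^2}{1-v^2}\Big)\right)\pmod{\ep^2\cR'},\label{eq:Fj2}
\end{align}
where
\begin{align*}
\varphi(x)&=\Lambda^{-1}x\,(q^{1+s}x;q)_{a-\sigma}(q^{1-s}x;q)_{a'+\sigma}(q^2x^2;q^2)_\nu,\\
\chi(x)&=-(\beta+\tau)\psi(\zeta^ax)+(\beta+\tau-1)\psi(\zeta^{a'}x)-\widetilde\psi(\zeta^{2\nu}x^2).
\end{align*}
The polynomial $\varphi$ is an $\cA$-linear combination of $x,\ldots,x^{2n-1}$. At $\ep=0$ it reduces to $\phi$, which from now on is taken at $q=\zeta$. The only multiple of $n$ among the exponents is $n$ itself, so
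$$
\sum_j\widehat F_j=\frac1v\sum_j\phi(\zeta^ju)=n\phi_n
$$
is constant. To find its value, note from \eqref{eq:Fj} that $\widehat F_j(0)=T_j(-a,\sigma;\zeta)$. Since $n-\rho>a$, formula \eqref{eq:watson} shows that the constant is $W(a,\sigma;\zeta)$.
\end{proof}

\begin{lem}\label{lem:red}
Let $D,A_1\in\cR$ satisfy $\widehat D=z^3+O(z^4)$ and $\widehat A_1=\frac32z^2+O(z^3)$, and let $A=D+\ep A_1$. For every $f\in\cR$ there are $\lambda_0,\lambda_1\in\cA$ and $P\in\cR$ such that
$$
\ep f(l)=\ep\lambda_0+\ep^2\lambda_1l+A(l)P(l+1)-D(l)P(l).
$$
Moreover, $\lambda_0=\widehat f(0)+O(\ep)$ and $\widehat P(0)=\frac23[z^2]\widehat f$, where $[z^2]$ extracts the coefficient of $z^2$.
\end{lem}
\begin{proof}
The $\cA$-linear operator
$$
\mathcal LP=A_1(l)P(l+1)+D(l)\frac{P(l+1)-P(l)}\ep
$$
maps $\cR$ to itself, and we have to solve $f=\lambda_0+\lambda_1z+\mathcal LP$. Modulo $\ep\cR$ the operator is $\widehat A_1+\widehat D\partial$, which sends $z^i$ to $(i+\frac32)z^{i+2}+O(z^{i+3})$. It therefore maps $\K[\beta][[z]]$ onto $z^2\K[\beta][[z]]$. So the equation can be solved modulo $\ep\cR$, with the stated leading coefficients. Dividing the remainder by $\ep$ and repeating, we obtain a solution in $\cR$.
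\end{proof}

\begin{lem}\label{lem:star}
For integers $N>b\geqslant1$, we have $S_N^*(-b,\tau;1)=(\tau^2-b^2)\,W(b-1,\tau;1)$.
\end{lem}
\begin{proof}
Let $t_l=T_l(-b,\tau;1)$ and $X_l=2l(l^2-\tau^2)t_l/(l+b)$. Then $X_{l+1}=(l-b)(2l+1)t_l$ and $T_l(1-b,\tau;1)=\frac{b-l}{b+l}t_l$. It follows that
$$
(l+\tau^2-b-b^2)\,t_l+(b^2-\tau^2)\,T_l(1-b,\tau;1)=X_{l+1}-X_l.
$$
Sum over $0\leqslant l<N$, and use $X_0=X_N=0$ and \eqref{eq:watson}.
\end{proof}

\begin{lem}\label{lem:UV}
There are $U,V\in\cR$, both of the form $1+O(\ep^2)$ and with $V$ not involving $\beta$, such that for all integers $l\geqslant0$,
$$
T_l(\beta,\tau;Q)=Q^{-\tau^2/2}\,T_l(\beta,\tau;1)\,U(l),\qquad c_l(Q)=Q^{-l/2}c_l(1)\,V(l).
$$
\end{lem}
\begin{proof}
Write $1-Q^x=-nx\ep\,Q^{x/2}\theta(x)$, where $\theta(x)=\sinh(nx\ep/2)/(nx\ep/2)$. The two identities then hold with
$$
V(l)=\prod_{i=0}^{l-1}\frac{\theta(2i+1)}{\theta(2i+2)},\qquad
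U(l)=V(l)\,\frac{\prod_{i=0}^{l-1}\theta(i+\beta)\theta(i+1-\beta)}{\prod_{i=1}^{l-\tau}\theta(i)\prod_{i=1}^{l+\tau}\theta(i)}\quad(l\geqslant\tau).
$$
The ratios $V(l+1)/V(l)$ and $U(l+1)/U(l)$ lie in $1+\ep\cR$ and are even in $\ep$, and $U(\tau)\in1+\ep^2\cA$. Now apply Lemma \ref{lem:prod}. For $l<\tau$, both sides of the first identity vanish.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{thm:all}}]
Let
\begin{align*}
A(l)&=-\frac{Q}{2n^3}(1-Q^{l+\beta})(1-Q^{l+1-\beta})(1-Q^{2l+1}),\\
D(l)&=-\frac1{2n^3}(1-Q^{l-\tau})(1-Q^{l+\tau})(1-Q^{2l}).
\end{align*}
Then $\widehat A=\widehat D$, and the homogeneous parts of lowest degree in $z,\ep$ are
$$
A_0=\ep^3(l+\beta)(l+1-\beta)(l+\tfrac12),\qquad D_0=\ep^3l(l^2-\tau^2).
$$
So both $(A,D)$ and $(A_0,D_0)$ satisfy the hypotheses of Lemma \ref{lem:red}. Also $D/D_0$ lies in $\cR$ and has constant term $1$. For integers $l\geqslant0$ we have
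$$
A(l)\,T_l(\beta,\tau;Q)=D(l+1)\,T_{l+1}(\beta,\tau;Q),\qquad D(0)=0,
$$
and the same holds for $A_0,D_0$ and $T_l(\beta,\tau;1)$.

If $\eta=0$, apply Lemma \ref{lem:red} to $f=g$ and $(A,D)$. If $\eta=1$, then $W(a,\sigma;\zeta)=0$; we rewrite \eqref{eq:block} by Lemma \ref{lem:UV}, and apply Lemma \ref{lem:red} to $f=Q^{-\tau^2/2}Ug$ and $(A_0,D_0)$. In both cases the terms containing $P$ telescope. With $Q_0=Q$ and $Q_1=1$, we get
\begin{align}
S_{nN-\rho}(\alpha,s;q)=\omega_0\,S_N(\beta,\tau;Q_\eta)+\omega_1\,S_N^*(\beta,\tau;Q_\eta)+\ep^3B_NP_*(N)\label{eq:two}
\end{align}
for all $N\geqslant1$. Here
\begin{align}
\omega_1=\ep^2\lambda_1,\qquad \omega_0=W(a,\sigma;\zeta)+\ep\lambda_0-(\tau^2+\beta-\beta^2)\,\omega_1\label{eq:omegas}
\end{align}
belong to $\cA$, while $P_*=Q^{-\tau^2/2}UPD/D_0$ if $\eta=0$ and $P_*=P$ if $\eta=1$. Thus $P_*\in\cR$ and
\begin{align}
P_*(N)=\tfrac23[z^2]\widehat f+O(\ep).\label{eq:Pstar}
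\end{align}

Now set $\beta=-b$, where $b\geqslant\tau$ is an integer, and take $N>b$. Then $B_N=0$ and $nN-\rho>a+nb$, so \eqref{eq:watson} turns \eqref{eq:two} into
\begin{align}
W(a+nb,s;q)=\omega_0|_{\beta=-b}\,W(b,\tau;Q_\eta)+\omega_1|_{\beta=-b}\,S_N^*(-b,\tau;Q_\eta).\label{eq:spec}
\end{align}
Suppose that $b>\tau$ and $b\not\equiv\tau+\eta\pmod2$. Then $a+nb-s$ is odd, and the left-hand side vanishes.
\begin{itemize}
\item If $\eta=0$, then $W(b,\tau;Q)=0$, while $S_N^*(-b,\tau;Q)$ has a nonzero constant term by Lemma \ref{lem:star}. Hence $\omega_1|_{\beta=-b}=0$.
\item If $\eta=1$, then $S_N^*(-b,\tau;1)=0$ by Lemma \ref{lem:star}, while $W(b,\tau;1)\neq0$. Hence $\omega_0|_{\beta=-b}=0$.
\end{itemize}
Each coefficient of $\omega_{1-\eta}$ is thus a polynomial in $\beta$ with infinitely many roots, and so $\omega_{1-\eta}=0$. Writing $\Omega=\omega_\eta$, we arrive at the exact expansion
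\begin{align}
S_{nN-\rho}(\alpha,s;q)=\Omega\,\Sigma_N+\ep^3B_NP_*(N).\label{eq:exact}
\end{align}
For the remaining values $b=\tau+\eta+2y$, equation \eqref{eq:spec} says that $\Omega|_{\beta=-b}=w(y)$.

We next identify $\Omega$. By \eqref{eq:num} and \eqref{eq:den} in base $q^2$, for $0\leqslant i<n$ and integers $l\geqslant0$,
\begin{align}
c_{nl+i}(q)=c_l(Q)\,C_i(l),\qquad\text{where}\quad C_i(l)=\frac{\widetilde E_{i+\nu}(l-\frac12)}{\widetilde E_\nu(-\frac12)\widetilde E_i(l)}\in\cR.\label{eq:Ci}
\end{align}
The series $C_i$ does not involve $\beta$. Put
$$
\Pi^\circ(a,\beta)=(-1)^\sigma q^{\frac{a-\sigma^2}2+n(\nu\beta-\sigma\tau)}\,C_{\frac{a-\sigma}2}\Big(-\frac{\beta+\tau}2\Big)\,C_{\frac{a+\sigma}2}\Big(-\frac{\beta-\tau}2\Big).
$$
Let $a_1=a+\eta n$. By \eqref{eq:range}, the integers $(a_1\pm\sigma)/2$ lie in $[0,n-1]$. For $b_1=\tau+2y$, formulas \eqref{eq:watson} and \eqref{eq:Ci} give $W(a_1+nb_1,s;q)=\Pi^\circ(a_1,-b_1)\,W(b_1,\tau;Q)$. Together with Lemma \ref{lem:UV}, this shows that
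\begin{align}
\Omega&=\Pi^\circ(a,\beta),&&\text{if $\eta=0$},\label{eq:Om0}\\
(\tau^2-\beta^2)\,\Omega&=Q^{-\tau^2/2}\,\Pi^\circ(a+n,\beta+1)\,V\big(-\tfrac{\beta+1+\tau}2\big)V\big(-\tfrac{\beta+1-\tau}2\big),&&\text{if $\eta=1$},\label{eq:Om1}
\end{align}
for infinitely many values of $\beta$, and hence identically.

In both cases the coefficient of $\ep^j$ in $\Omega$ has degree at most $j$ in $\beta$, and so also in $y=-(\beta+\tau+\eta)/2$. Newton interpolation at $y=0,\ldots,\mu-1$ therefore gives $\Omega=\Omega_\mu+O(\ep^\mu)$. Finally, $\ep^3P_*/(q^n-1)^3$ lies in $\cR$, so modulo $\ep^{\mu-3}$ it is a polynomial in $N$ of degree at most $\mu-4$. Substituting the rational value of $\beta$ in \eqref{eq:exact} finishes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm:four}}
We have to compute $\Omega$ modulo $\ep^4$ and $P_*(N)$ modulo $\ep$. Only the values of $\delta$ and $\kappa$ at $q=\zeta$ matter, and in this section the letters stand for these values. The first lemma is a relative of Pan's $q$-analogue of Morley's congruence \cite{Pan}.

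\begin{lem}\label{lem:morley}
For $0\leqslant i<n$ and an indeterminate $y$,
$$
C_i(y)=\gamma_i(q^{2ny})\big(1+y(2y+1)\,\delta\,\ep^3+O(\ep^4)\big).
$$
\end{lem}
\begin{proof}
Let $x=q^{2ny}$. Since $C_i(y)=C_0(y)(qx;q^2)_i/(q^2x;q^2)_i$, we may assume that $i=0$. The quotient $R(y)=C_0(y)/\gamma_0(x)$ satisfies $R(0)=1$ and, by \eqref{eq:Ci},
$$
\frac{R(y+1)}{R(y)}=\frac{(qx;q^2)_n}{(q^2x;q^2)_n}\cdot\frac{(q^2x;q^2)_\nu}{(q^{2n+2}x;q^2)_\nu}\cdot\prod_{c=0}^{n-1}\frac{1-\zeta^cxe^{2\ep}}{1-\zeta^cxe^{\ep}}.
$$
Every factor has the form $1-\zeta^cxe^{t\ep}$, and those with $\zeta^c=1$ cancel. For $n\nmid c$, let
$$
L_c(t)=\log\frac{1-\zeta^cxe^{(t+1)\ep}}{1-\zeta^cxe^{t\ep}}=\sum_{j\geqslant1}\frac{\ell_j(c)\,d_j(t)}{j!}\ep^j,
$$
where $d_j(t)=(2y+t+1)^j-(2y+t)^j$ and $\ell_j(c)$ is the $j$-th derivative of $\log(1-\zeta^ce^X)$ at $X=0$. Grouping the factors with $c\equiv\pm2k\pmod n$ gives
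$$
\log\frac{R(y+1)}{R(y)}=\sum_{k=1}^\nu\Big(L_{2k}(1)-L_{2k}\big(1+\tfrac{2k}n\big)+L_{-2k}(1)-L_{-2k}\big(1-\tfrac{2k}n\big)\Big).
$$
The coefficient of $\ep$ vanishes because $d_1$ is constant. That of $\ep^2$ vanishes because $d_2$ is linear and $\ell_2(-c)=\ell_2(c)$. Next,
$$
\ell_3(-c)=-\ell_3(c)=\frac{\zeta^c(1+\zeta^c)}{(1-\zeta^c)^3},\qquad d_3(1+t)-d_3(1-t)=6t(4y+3),
$$
so the coefficient of $\ep^3$ is $(4y+3)\delta$. The lemma follows from $\sum_{j=0}^{y-1}(4j+3)=y(2y+1)$.
\end{proof}

\begin{lem}\label{lem:kappa}
The series $g$ of Lemma {\rm\ref{lem:block}} satisfies $[z^2]\widehat g=\frac32\kappa$.
\end{lem}
\begin{proof}
Write $\varphi(x)=\phi(x)+\ep\varphi_1(x)+\cdots$, and let $\Psi(z)=\frac1{nv}\sum_jj\,\phi(\zeta^ju)$, where again $-\rho\leqslant j<n-\rho$. Since $q^ju=\zeta^jue^{j\ep/n}$, summing \eqref{eq:Fj2} over $j$ gives
\begin{align}
\widehat g=\frac1v\sum_j(\varphi_1+\phi\chi)(\zeta^ju)+\partial\Psi+n\,\frac{1+v+v^2}{1-v^2}\,\Psi.\label{eq:ghat}
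\end{align}
The function $(1-x^{2n})\chi(x)$ is a polynomial of degree at most $2n$. Hence $(1-x^{2n})(\varphi_1+\phi\chi)(x)$ is a linear combination of $x,\ldots,x^{4n-1}$. Only the exponents $n,2n,3n$ survive the summation over $j$. So the first term of \eqref{eq:ghat} is a linear combination of
$$
1,\qquad\frac v{1-v^2},\qquad\frac{1+v^2}{1-v^2}.
$$
The last two are odd functions of $z$, and thus the first term contributes nothing to $[z^2]\widehat g$. From
$$
n\,\frac{1+v+v^2}{1-v^2}=-\frac3{2z}-\frac{n^2z}4+O(z^3)
$$
we then get $[z^2]\widehat g=\frac14\big(\Psi'''(0)-n^2\Psi'(0)\big)$. For $n\nmid i$ we have $\frac1n\sum_jj\zeta^{ij}=\zeta^{-\rho i}/(\zeta^i-1)$, so that
$$
\Psi(z)=\text{constant}+\sum_{i\neq n}\frac{\zeta^{-\rho i}\phi_i}{\zeta^i-1}\,e^{(i-n)z}.
$$
Since $(i-n)^3-n^2(i-n)=i(i-n)(i-2n)$, the result follows.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{thm:four}}]
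We first claim that $P_*(N)=\kappa+O(\ep)$. If $\eta=0$, this follows from \eqref{eq:Pstar} and Lemma \ref{lem:kappa}. If $\eta=1$, then $\widehat f=\widehat U\widehat g$, and $\widehat U=1+O(z^2)$ by Lemma \ref{lem:UV}. Since $\omega_0=0$, formula \eqref{eq:omegas} gives $\lambda_0=O(\ep)$, and so $\widehat g(0)=\widehat f(0)=0$. Hence $[z^2]\widehat f=[z^2]\widehat g$, and the claim follows again.

If $\eta=0$, apply Lemma \ref{lem:morley} to \eqref{eq:Om0}. The values of $y(2y+1)$ at $y=-(\beta\pm\tau)/2$ add up to $\tau^2+\beta^2-\beta$. Since $q^n-1=\ep+O(\ep^2)$, the expansion \eqref{eq:exact} yields \eqref{eq:even4}.

If $\eta=1$, then both indices $i=(a+n\pm\sigma)/2$ exceed $\nu$. So $\gamma_i(x)$ contains the factor $1-q^nx$, and $\Pi(a+n,\beta+1)=O(\ep^2)$. By \eqref{eq:Om1} and Lemmas \ref{lem:UV} and \ref{lem:morley},
\begin{align*}
(\tau^2-\beta^2)\,\Omega&=Q^{-\tau^2/2}\,\Pi(a+n,\beta+1)+O(\ep^4),\\
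Q^{-\tau^2/2}S_N^*(\beta,\tau;1)&=S_N^*(\beta,\tau;Q)+O(\ep^2).
\end{align*}
The rational value of $\beta$ is not an integer, so $\tau^2-\beta^2\neq0$, and \eqref{eq:exact} yields \eqref{eq:odd4}.
\end{proof}

\begin{proof}[Proof of Corollary {\rm\ref{cor:three}}]
The first case is immediate from \eqref{eq:even4}. For $\nu<i<n$, the only factor of $\gamma_i(q^{-n(\beta+1)})$ which vanishes at $\ep=0$ is $1-q^{-n\beta}$, and the only such factor of $c_i(q)$ is $1-q^n$. Hence $\gamma_i(q^{-n(\beta+1)})=-\beta c_i(q)+O(\ep^2)$. This gives $\Pi(a+n,\beta+1)=\beta^2W(a+n,s;q)+O(\ep^3)$, and the second case follows from \eqref{eq:odd4}.
\end{proof}

\section{Proof of Theorems \ref{thm:H} and \ref{thm:dwork}}

\begin{proof}[Proof of Theorem {\rm\ref{thm:H}}]
In Corollary \ref{cor:three} take $\alpha=\beta=\frac12$, $a=\rho=\nu$ and $N=\frac{M+1}2$, and replace $q$ by $q^2$. Then $nN-\rho=\frac{nM+1}2$, and the second case is \eqref{eq:Hodd}. In the first case let $i=\frac{\nu-s}2$ and $j=\frac{\nu+s}2$. The multiplier is
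$$
(-1)^sq^{\nu-s^2+n\nu}\,\frac{(q^{2-n};q^4)_i\,(q^{4i+4-n};q^4)_j\,(q^{2-n};q^4)_j\,(q^{4j+4-n};q^4)_i}{(q^4;q^4)_\nu^2}.
$$
Reversing the order of the factors gives $(q^{4i+4-n};q^4)_j=(-1)^jq^{j(2i+1)}(q^{2-n};q^4)_j$, and likewise with $i$ and $j$ exchanged. This proves \eqref{eq:Heven}.

Now let $s=\nu$. The sum $H_n(\nu;q)$ has the single term $q^{2\nu}(q;q^2)_\nu^2/(q^4;q^4)_\nu^2$, which is a unit modulo $\Phi_n(q)$. It is equal to the multiplier in \eqref{eq:Heven}, because $(q^{2-n};q^4)_\nu^2=q^{-\nu^2-\nu}(q;q^2)_\nu^2$. Since $B_1=\frac18$, the case $N=1$ of \eqref{eq:even4} gives
$$
\kappa\equiv2\delta\,\Pi(\nu,\tfrac12)\pmod{\Phi_n(q)}.
$$
At the primitive $n$-th root of unity $\zeta$ with $\zeta^2=e^{2\pi\sqrt{-1}/n}$, we have
$$
\delta=\frac1{2n\sqrt{-1}}\sum_{k=1}^\nu\frac{k\cos(k\pi/n)}{\sin^3(k\pi/n)}\neq0,
$$
as all the summands are positive. So $\kappa\not\equiv0\pmod{\Phi_n(q)}$. If a function $\omega(q)$ as in the theorem existed, then \eqref{eq:even4} would force $B_N/S_N(\frac12,0;1)$ to take the same value for $N=1$ and $N=2$. These values are $\frac18$ and $\frac38$, a contradiction.
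\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{thm:dwork}}]
Take $a=\nu$ and $s=0$ in Section 3. Then $\eta=0$, since $\nu$ is even. By \eqref{eq:exact} with $N=1$ and $\rho=0$,
$$
\Omega=S_n(n\beta-\nu,0;q)+O(\ep^3),
$$
and this sum is invariant under $\beta\mapsto1-\beta$. Modulo $\ep^2$, the series $\Omega$ has degree at most $1$ in $\beta$, so it does not depend on $\beta$. Setting $\beta=0$ shows that
\begin{align}
\Omega=W(\nu,0;q)+O(\ep^2).\label{eq:const}
\end{align}
Note also that $\Omega$ does not depend on $\rho$, by \eqref{eq:Om0}.

For $L\equiv1\pmod4$, write $W_L(q)=W(\frac{L-1}2,0;q^2)$. We use \eqref{eq:const} twice, each time with Lemma \ref{lem:UV} and with $q$ replaced by $q^2$. First put $\beta=\frac12$ in \eqref{eq:exact}, with $\rho=0$ if $d=1$ and $\rho=\nu$ if $d=2$. Then put $\beta=-\frac{M-1}2$, where $\Omega$ takes the value $w(\frac{M-1}4)$. We find that, modulo $\Phi_n(q)^2$,
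\begin{align}
h_{nM}(q)\equiv W_n(q)\,h_M(1),\qquad W_{nM}(q)\equiv W_n(q)\,W_M(1),\label{eq:hW}
\end{align}
the second congruence being for $M\equiv1\pmod4$.

For $L\equiv1\pmod4$, comparing factors gives the following identity, which is also used in \cite{GuoD}:
$$
\frac{G_L(q)}{W_L(q)}=\prod_{k=1}^{\frac{L-1}2}\left(\frac{(1-q^{2k-L})(1-q^{2k+L})}{(1-q^{2k})^2}\right)^{(-1)^{k-1}}.
$$
Let $L=nM$. The fraction in parentheses equals $1-q^{2k-L}(1-q^L)^2/(1-q^{2k})^2$, so it is congruent to $1$ modulo $\Phi_n(q)^2$ if $n\nmid k$. If $k=nk'$, it is a rational function of $q^n$ which is invariant under $q\mapsto1/q$. It is then congruent modulo $\Phi_n(q)^2$ to its value $1-M^2/(2k')^2\neq0$ at $q^n=1$. Thus $G_{nM}(q)/W_{nM}(q)\equiv G_M(1)/W_M(1)$, and \eqref{eq:hW} gives
\begin{align}
G_{nM}(q)\equiv W_n(q)\,G_M(1)\pmod{\Phi_n(q)^2}.\label{eq:G}
\end{align}
The case $M=1$ of \eqref{eq:G}, together with \eqref{eq:hW}, proves \eqref{eq:conjA}.

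The function $W_n(q)$ is a unit modulo $\Phi_n(q)$. Hence $R_M(q)=h_M(q)/G_M(q)$ satisfies
$$
R_{nM}(q)\equiv R_M(1)\pmod{\Phi_n(q)^2}\qquad\text{whenever } n\equiv M\equiv1\pmod4.
$$
This remains true for $n=1$, since $R_M(1/q)=R_M(q)$. For $1\leqslant j\leqslant r$, the polynomial $\Phi_{n^j}(q)$ divides $\Phi_{n^{j-1}}(q^n)$, and therefore
$$
R_{n^r}(q)\equiv R_{n^{r-j}}(1)\equiv R_{n^{r-1}}(q^n)\pmod{\Phi_{n^j}(q)^2}.
$$
By \eqref{eq:G}, $G_{n^r}(q)$ is a unit modulo each $\Phi_{n^j}(q)$. Multiplying by it proves \eqref{eq:conjB}, as these cyclotomic polynomials are pairwise coprime.
\end{proof}

\section{Concluding remarks and open problems}
Dwork-type $q$-congruences such as \eqref{eq:conjB} usually compare the bases $q$ and $q^n$. For our sums this is the wrong comparison modulo $\Phi_n(q)^3$. Indeed, $H_3(0;e^x)=\frac98-\frac3{32}x^2+O(x^4)$, so \eqref{eq:Heven} becomes false for $M=3$ if $q^{n^2}$ is replaced by $q^n$ or by $1$.

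Theorem \ref{thm:all} gives the main term explicitly to all orders, but we have computed the polynomial $P_\mu$ only for $\mu=4$.

\begin{prob}
Is there a formula for $P_\mu$, valid for all $\mu$, which extends the formula for $\kappa$?
\end{prob}

Condition \eqref{eq:range} excludes no shift when $\alpha=\frac12$. For other $\alpha$ it leaves out the shifts with $|\sigma|>\min\{a,a'\}$. In that range some of the functions $F_j$ in \eqref{eq:Fj} have a pole in $l$, and Lemma \ref{lem:red} no longer applies.

\begin{prob}
Find the analogue of Theorem {\rm\ref{thm:four}} for $|\sigma|>\min\{a,a'\}$.
\end{prob}

\begin{thebibliography}{99}
\small\setlength{\itemsep}{0pt}

\bibitem{Guo2} V.J.W. Guo, A family of $q$-congruences modulo the square of a cyclotomic polynomial, Electron. Res. Arch. 28 (2020), 1031--1036.

\bibitem{Guo3} V.J.W. Guo, A further $q$-analogue of Van Hamme's (H.2) supercongruence for primes $p\equiv3\pmod4$, Int. J. Number Theory 17 (2021), 1201--1206.

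\bibitem{GuoD} V.J.W. Guo, Dwork-type $q$-congruences through the $q$-Lucas theorem, arXiv:2310.15207.

\bibitem{GZ} V.J.W. Guo and J. Zeng, Some $q$-analogues of (super)congruences of Beukers, Van Hamme and Rodriguez-Villegas, arXiv:1408.0512 (whose numbering we follow); published as: Some $q$-supercongruences for truncated basic hypergeometric series, Acta Arith. 171 (2015), 309--326.

\bibitem{GuoZu1} V.J.W. Guo and W. Zudilin, A $q$-microscope for supercongruences, Adv. Math. 346 (2019), 329--358.

\bibitem{GuoZu2} V.J.W. Guo and W. Zudilin, On a $q$-deformation of modular forms, J. Math. Anal. Appl. 475 (2019), 1636--1646.

\bibitem{HMZ} Q.-H. Hou, Y.-P. Mu and D. Zeilberger, Polynomial reduction and supercongruences, J. Symbolic Comput. 103 (2021), 127--140.

\bibitem{LT} L. Li and J. Tan, $q$-Supercongruences arising from the $q$-Pfaff-Saalsch\"utz summation, arXiv:2612.26693.

\bibitem{Liu1} J.-C. Liu, Some supercongruences on truncated ${}_3F_2$ hypergeometric series, J. Difference Equ. Appl. 24 (2018), 438--451.

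\bibitem{Liu2} J.-C. Liu, On Van Hamme's (A.2) and (H.2) supercongruences, J. Math. Anal. Appl. 471 (2019), 613--622.

\bibitem{LR} L. Long and R. Ramakrishna, Some supercongruences occurring in truncated hypergeometric series, Adv. Math. 290 (2016), 773--808.

\bibitem{Mortenson} E. Mortenson, Supercongruences for truncated ${}_{n+1}F_n$ hypergeometric series with applications to certain weight three newforms, Proc. Amer. Math. Soc. 133 (2005), 321--330.

\bibitem{Pan} H. Pan, A $q$-analogue of Lehmer's congruence, Acta Arith. 128 (2007), 303--318.

\bibitem{PTW} H. Pan, R. Tauraso and C. Wang, A local-global theorem for $p$-adic supercongruences, J. Reine Angew. Math. 790 (2022), 53--83.

\bibitem{RV} F. Rodriguez-Villegas, Hypergeometric families of Calabi-Yau manifolds, in: Calabi-Yau Varieties and Mirror Symmetry, Fields Inst. Commun. 38, Amer. Math. Soc., 2003, pp.~223--231.

\bibitem{Straub} A. Straub, Supercongruences for polynomial analogs of the Ap\'ery numbers, Proc. Amer. Math. Soc. 147 (2019), 1023--1036.

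\bibitem{SunZH} Z.-H. Sun, Generalized Legendre polynomials and related supercongruences, J. Number Theory 143 (2014), 293--319.

\bibitem{SunZW} Z.-W. Sun, On sums involving products of three binomial coefficients, Acta Arith. 156 (2012), 123--141.

\bibitem{Swisher} H. Swisher, On the supercongruence conjectures of van Hamme, Res. Math. Sci. 2 (2015), Art.~18.

\bibitem{Hamme} L. Van Hamme, Some conjectures concerning partial sums of generalized hypergeometric series, in: $p$-Adic Functional Analysis (Nijmegen, 1996), Lecture Notes in Pure and Appl. Math. 192, Dekker, 1997, pp.~223--236.

\bibitem{Wang} C. Wang, A new $q$-extension of the (H.2) congruence of Van Hamme for primes $p\equiv1\pmod4$, Results Math. 76 (2021), Art.~205.

\bibitem{Wei} C. Wei, A further $q$-analogue of Van Hamme's (H.2) supercongruence for any prime $p\equiv1\pmod4$, Results Math. 76 (2021), Art.~92.

\end{thebibliography}

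\end{document}
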